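\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\atoms}{\mathsf{Atoms}}
\newcommand{\str}[1]{\mathbb{#1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Parameter elimination for definable isomorphisms, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keshvardoost, Klin, Lasota, Ochremiak and Toru\'nczyk proved that over dense $\omega$-categorical atoms with least supports, two $T$-definable structures that admit a definable isomorphism also admit a $T$-definable one. They deduced that definable isomorphism is decidable when the atoms are effective. We give a short proof of these results in the same generality. The orbit-by-orbit construction of the original proof is replaced by a single inclusion--exclusion count of embeddings of a finite substructure.
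\end{abstract}

\maketitle

\section{Introduction}

A \emph{definable set} is built from the elements of a fixed structure $\atoms$ by nested set-builder expressions with first-order conditions. It may be infinite, but its description is finite and can be handed to an algorithm. The description may name some atoms, called \emph{parameters}. If they all lie in a finite set $T$, the set is \emph{$T$-definable}.

\begin{example}
Take for $\atoms$ the \emph{pure set}, that is, a countably infinite set with equality only. The sets
\begin{align*}
V&=\{(a,b)\mid a,b\in\atoms,\ a\neq b\},\\
E&=\{((a,b),(b,c))\mid a,b,c\in\atoms,\ a\neq b\wedge b\neq c\}
\end{align*}
form an $\emptyset$-definable directed graph. If $\tau$ transposes two atoms, then $(a,b)\mapsto(\tau b,\tau a)$ is an isomorphism from this graph to its reverse, definable with those two atoms as parameters. Here the parameters are plainly superfluous, because $(a,b)\mapsto(b,a)$ is an isomorphism as well.
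\end{example}

Keshvardoost, Klin, Lasota, Ochremiak and Toru\'nczyk~\cite{KKLOT} showed that for a wide class of atoms such extra parameters are always superfluous. This \emph{parameter elimination} theorem leaves only finitely many candidate isomorphisms to examine. It therefore makes it decidable whether two definable structures are definably isomorphic.

\subsection*{Contribution}
We give a simpler proof of parameter elimination (Theorem~\ref{thm:elim}), and so of decidability (Theorem~\ref{thm:decid}).

The proof in~\cite{KKLOT}, the only earlier one we know of, builds the new isomorphism one orbit at a time, in order of decreasing support size. For each orbit it follows a path that alternates between the given isomorphism and the part already built. It shows that the path ends, and that its endpoints have equal supports and equal stabilizers. A second induction, which runs several paths to a common period, shows that the resulting bijection respects the relations. This is done for graphs without parameters and then adapted to the general case.

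We count instead. Given definably isomorphic structures $\str A$ and $\str B$, we take a large finite piece $\str C$ of $\str A$ and many disjoint copies of the parameters of the isomorphism. If at least one copy may be used, $\str C$ has as many suitable embeddings into $\str B$ as into $\str A$. No embedding uses all the copies. By inclusion--exclusion, the two numbers also agree when no copy may be used, and an embedding of this last kind extends to the isomorphism we want.

The argument has no paths and no induction on orbits. The relations need almost no attention, since only embeddings are counted, and arbitrary $T$ and infinite signatures are covered directly. Unlike the original proof, it gives no recipe for turning the old isomorphism into the new one, but the decision procedure does not need such a recipe.

\subsection*{Motivation and related work}
Classical decision problems behave in varied ways on definable structures; see \cite{KKOT,KLOT} for constraint satisfaction and homomorphisms, and \cite{HK} for Karp's problems. Background on sets with atoms can be found in \cite{Boj,Pit}.

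The statements proved here are those of~\cite{KKLOT}. From that paper we also take the reduction of decidability to parameter elimination, and the use of denseness to trade an automorphism for one that fixes the parameters. Proving isomorphism by showing that two counts of embeddings agree, and noting that one of them includes the identity, is the method of Lov\'asz~\cite{Lov67,Lov71}; an inclusion--exclusion version appears in~\cite{FM}. Our count is motivated by polynomial growth of the kind familiar from FI-modules and FI-sets~\cite{CEF,RSW} (see Example~\ref{ex:poly}). The copies of the parameters are arranged like a Morley sequence in model theory. The only result we use without proof is the classical Theorem~\ref{thm:RN}.

\section{Preliminaries}

The setting is that of~\cite{KKLOT}. The \emph{atoms} are the elements of a countable structure $\atoms$ over a finite relational vocabulary.

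\subsection*{Definable sets}
An \emph{expression} is a variable, or a finite union of terms
\[
\{\,t\mid a_1,\dots,a_n\in\atoms,\ \varphi\,\}
\]
with $t$ an expression and $\varphi$ a first-order formula over $\atoms$. Substituting atoms from a finite set $T$ for the free variables of an expression gives an atom or a set, which we call \emph{$T$-definable}. \emph{Definable} means $T$-definable for some finite $T$. Elements of definable sets are definable. Tuples are coded by Kuratowski pairs, so products of $T$-definable sets are $T$-definable, by expressions computable from those of the factors. A function between definable sets is identified with its graph.

\subsection*{Definable relational structures}
A $T$-definable signature $\Sigma$ is a disjoint union of $T$-definable sets $\Sigma_1,\dots,\Sigma_l$, possibly infinite, where $\Sigma_r$ holds the symbols of arity $r$. A $\Sigma$-structure $\str A$ is $T$-definable if $\Sigma$, the universe $A$, and the sets $\{(\sigma,\bar x)\mid\sigma\in\Sigma_r,\ \bar x\in\sigma^{\str A}\}$ are all $T$-definable. An \emph{embedding} is an injection that preserves and reflects the relation of each symbol. An \emph{isomorphism} is a surjective embedding.

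\subsection*{Definable isomorphism problem}
Each choice of $\atoms$ gives the following problem, whose input is presented by expressions with parameters.

\medskip
\noindent\textsf{Problem:} \textsc{Definable-isomorphism}$(\atoms)$\\
\textsf{Input:} Definable structures $\str A,\str B$ over a common definable signature.\\
\textsf{Decide:} Whether some isomorphism $\str A\to\str B$ is definable.

\subsection*{$\omega$-categoricity}
We assume throughout that $\atoms$ is $\omega$-categorical. This enters through the theorem of Engeler, Ryll-Nardzewski and Svenonius; see \cite[Section~7.3]{Hod}.

\begin{theorem}\label{thm:RN}
If $\atoms$ is $\omega$-categorical, then for every $n$ its automorphism group has finitely many orbits on $\atoms^n$, and each orbit is defined by a first-order formula without parameters.
\end{theorem}

\subsection*{Effectivity}
We call $\atoms$ \emph{effectively $\omega$-categorical} if, in addition, the number of orbits on $\atoms^n$ is computable from $n$, and the truth of a first-order formula at a tuple of atoms is decidable, under a fixed coding of atoms by strings.

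\subsection*{Automorphisms and self-embeddings}
A \emph{partial automorphism} is a partial map on $\atoms$ that preserves all first-order formulas. It is a \emph{self-embedding} if it is total. Since orbits of tuples are defined by formulas, Theorem~\ref{thm:RN} shows that \emph{every finite partial automorphism extends to an automorphism}.

A \emph{$T$-automorphism} is an automorphism that fixes each atom of $T$, and a \emph{$T$-orbit} is an orbit of the group of these. Automorphisms act on sets by $\pi x=\{\pi y\mid y\in x\}$. By induction on expressions, applying $\pi$ to a definable set amounts to applying it to the parameters. In particular, $T$-automorphisms fix every $T$-definable set.

\subsection*{Least supports}
A finite set $V$ of atoms \emph{supports} $x$ if all $V$-automorphisms fix $x$. The atoms have \emph{least supports} if every definable $x$ has a support $\supp(x)$ that is included in all its supports.

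\subsection*{Denseness}
The atoms are \emph{dense} if for all finite $T\subseteq S\subseteq\atoms$ there is a self-embedding $H$, fixing $T$ pointwise, such that each automorphism of the substructure $H(\atoms)$ that fixes $T$ pointwise extends to an $S$-automorphism of $\atoms$.\footnote{The wording in~\cite{KKLOT} asks for this extension for all automorphisms of $H(\atoms)$. We need it only for those that fix $T$, so our hypothesis follows from theirs.}

\section{Parameter elimination}

We say that $\atoms$ has the \emph{parameter elimination property} if the following holds for every finite $T$:
\begin{quote}\itshape
Whenever there is a definable isomorphism between two $T$-definable structures, there is also a $T$-definable isomorphism between them.
\end{quote}
The idea of our proof is visible in a much weaker statement.

\begin{example}\label{ex:poly}
Let $X$ be an $\emptyset$-definable set over the pure set, and let $p_X(n)$ be the number of its elements supported by a given set of $n$ atoms. For instance, $p_X(n)=n^2$ when $X=\atoms^2$. In general $p_X(n)=\sum_j c_j\binom nj$ is a polynomial, where $c_j$ counts the elements whose least support is a given set of $j$ atoms.

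An $S$-definable bijection from $X$ to another such set $Y$ shows that $p_X(n)=p_Y(n)$ for $n\ge|S|$. The polynomials are then equal, so $p_X(0)=p_Y(0)$. Thus $X$ and $Y$ have equally many elements with empty support, although the bijection need not match these elements with each other.
\end{example}

In Section~\ref{sec:proof} we carry out the same extrapolation to zero for embeddings in place of elements, and obtain:

\begin{theorem}\label{thm:elim}
If $\atoms$ is $\omega$-categorical, dense and has least supports, then it has the parameter elimination property.
\end{theorem}

Decidability follows as in~\cite{KKLOT}. We include the two standard lemmas involved, with proofs.

\begin{lemma}\label{lem:orbits}
A $T$-definable set $X$ consists of finitely many $T$-orbits, and every union of these orbits is $T$-definable. If $\atoms$ is effectively $\omega$-categorical, expressions for all these unions can be computed from an expression for $X$.
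\end{lemma}

\begin{proof}
Let $\bar c$ enumerate $T$, and let $\{t\mid\bar a\in\atoms^n,\ \varphi\}$ be one of the terms of an expression for $X$. Let $\psi$ range over finitely many formulas defining the orbits on $\atoms^{n+|T|}$. Each $\psi(\bar a,\bar c)$ defines the empty set or a single $T$-orbit of tuples. So the term is the union of the sets $\{t\mid\bar a\in\atoms^n,\ \varphi\wedge\psi(\bar a,\bar c)\}$, each of which is empty or a single $T$-orbit. This proves the first assertion.

To compute the formulas $\psi$, search for satisfiable, pairwise inconsistent formulas, as many as there are orbits. The search succeeds by Theorem~\ref{thm:RN}, and each formula found defines exactly one orbit.
\end{proof}

\begin{lemma}\label{lem:decide}
For effectively $\omega$-categorical atoms, it is decidable whether two given $T$-definable structures have a $T$-definable isomorphism.
\end{lemma}

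\begin{proof}
Lemma~\ref{lem:orbits} lists the $T$-definable subsets $R$ of $A\times B$. That $R$ is an isomorphism can be stated using $=$, $\in$, Boolean connectives, and quantifiers over elements of sets given by expressions.

Any such statement translates into a first-order formula over $\atoms$. A quantification $\exists x\in\bigcup_j\{t_j\mid\bar a_j,\ \varphi_j\}\ \theta(x)$ becomes $\bigvee_j\exists\bar a_j\,(\varphi_j\wedge\theta(t_j))$, and dually for $\forall$. Membership $t\in t'$ is $\exists x\in t'\,(x=t)$. Equality of sets is mutual inclusion, equality of atoms is already first-order, and no atom equals a set. The recursion ends because the nesting depth of the expressions drops. The resulting formula can be evaluated by effectivity.
\end{proof}

Taking for $T$ the set of all parameters in the input, Theorem~\ref{thm:elim} and Lemma~\ref{lem:decide} give:

\begin{theorem}\label{thm:decid}
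If $\atoms$ is effectively $\omega$-categorical, dense and has least supports, then \textsc{Definable-isomorphism}$(\atoms)$ is decidable.
\end{theorem}

\begin{remark}
Both theorems extend to signatures with function symbols, by replacing functions with their graphs.
\end{remark}

\section{On the role of the assumptions}

Least supports attach to each element one set of atoms, of bounded size, on which it depends. This gives a meaning to the statement that an embedding does not use a certain copy of the parameters. Denseness is used only in Claims~\ref{cl:disjoint} and~\ref{cl:trade}, to make the copies disjoint and to find automorphisms that fix all of them.

Neither assumption can be dropped from Theorem~\ref{thm:elim}. As shown in \cite[Section~4]{KKLOT}, parameter elimination fails for the cyclic order of the rationals, which has least supports, and for a countably infinite affine space over a finite field, which is dense.

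\section{Definable sets under the action of automorphisms}\label{sec:action}

From now on $\atoms$ has least supports and $T$ is fixed. Let $G$ be the group of $T$-automorphisms, and let $G_V$ be its subgroup fixing $V$ pointwise. A map is \emph{equivariant} if it commutes with all of $G$. In a $T$-definable structure $\str A$, every $\pi\in G$ permutes the universe and the symbols of each arity, and
\begin{equation}\label{eq:inv}
\bar x\in\sigma^{\str A}\iff\pi\bar x\in(\pi\sigma)^{\str A}.
\end{equation}
Write $s(x)=\supp(x)\setminus T$. By the definition of least supports, for finite $V$,
\begin{equation}\label{eq:least}
G_V\text{ fixes }x\iff s(x)\subseteq V.
\end{equation}
We need the following routine consequences.

\begin{lemma}\label{lem:supp}
Let $x$ be definable and let $\pi,\rho\in G$.
\begin{enumerate}
\item[(a)] We have $s(\pi x)=\pi s(x)$. If $\pi$ and $\rho$ agree on $s(x)$, then $\pi x=\rho x$.
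\item[(b)] A definable function $f$ commutes with $G_{s(f)}$, and $s(f(x))\subseteq s(f)\cup s(x)$ for $x$ in its domain. If $f$ is a bijection, then $f^{-1}$ is definable and $s(f^{-1})=s(f)$.
\item[(c)] For elements $y$ of a $T$-definable set, $|s(y)|$ is bounded, and only finitely many $y$ have $s(y)$ inside a given finite set $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:least}, using $G_{\pi V}=\pi G_V\pi^{-1}$ for the first statement and $\rho^{-1}\pi\in G_{s(x)}$ for the second.

For (b), an automorphism that fixes the graph of $f$ commutes with $f$, so $G_{s(f)\cup s(x)}$ fixes $f(x)$. The graphs of $f$ and $f^{-1}$ are fixed by the same automorphisms. Hence $f^{-1}$ is definable, by Lemma~\ref{lem:orbits} with a larger set of parameters, and has the same supports as $f$.

For (c), by Lemma~\ref{lem:orbits} it suffices to consider one orbit $Gy$. By (a), $|s(\pi y)|=|s(y)|$. Moreover, if $s(\pi y)\subseteq V$, then $\pi$ restricts to one of the finitely many maps $s(y)\to V$, and this restriction determines $\pi y$.
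\end{proof}

\section{Proof of Theorem~\ref{thm:elim}}\label{sec:proof}

Let $f\colon\str A\to\str B$ be a definable isomorphism between $T$-definable $\Sigma$-structures. It suffices to find an \emph{equivariant embedding} $h\colon\str A\to\str B$. Indeed, by symmetry there is then also an equivariant embedding $g\colon\str B\to\str A$. The equivariant injection $h\circ g$ maps distinct $T$-orbits of $B$ onto distinct $T$-orbits of $B$. There are finitely many of them, so $h\circ g$ is onto. Thus $h$ is an isomorphism, and its graph is $T$-definable by Lemma~\ref{lem:orbits}.

Let $k\ge2$ bound the arities in $\Sigma$. Since $A^k$ has finitely many $T$-orbits, there is a finite set $C\subseteq A$ such that
\begin{equation}\label{eq:C}
\text{any $k$ or fewer elements of $A$ are moved into $C$ by a single element of $G$.}
\end{equation}
Let $d$ bound $|s(y)|$ for $y\in A\cup B$, and put $N=d|C|+1$.

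We now make $N$ copies of the parameters $S=s(f)$. Let $H$ be a self-embedding given by denseness for $T\subseteq T\cup S$, and put
\[
M_i=H^i(\atoms),\qquad S_i=H^i(S),\qquad P=S_0\cup\dots\cup S_{N-1}.
\]
Thus $\atoms=M_0\supseteq M_1\supseteq\cdots$ and $T\cup S_i\subseteq M_i$. Since finite partial automorphisms extend to automorphisms,
\begin{equation}\label{eq:H}
\text{on any finite set of atoms, $H^i$ agrees with some element of $G$.}
\end{equation}

This has two consequences. First, $S_i=\gamma_iS$ for some $\gamma_i\in G$. The conjugate $f_i=\gamma_i\circ f\circ\gamma_i^{-1}$ is an isomorphism $\str A\to\str B$ by \eqref{eq:inv}. Its graph is the image of the graph of $f$ under $\gamma_i$, so it is definable and $s(f_i)=S_i$.

Second, some $\alpha\in G$ moves $\bigcup_{x\in C}s(x)$ into $M_N$. Replacing $C$ by $\alpha C$ affects neither \eqref{eq:C} nor $|C|$, so we may assume that $s(x)\subseteq M_N$ for all $x\in C$. Let $\str C$ be the substructure of $\str A$ induced on $C$, over the whole signature $\Sigma$.

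The next two claims express what denseness provides. All four claims of this section are proved at its end.

\begin{claim}\label{cl:disjoint}
The sets $S_0,\dots,S_{N-1}$ are pairwise disjoint.
\end{claim}

\begin{claim}\label{cl:trade}
If $\pi\in G$ and $x,\pi x\in C$, then some $\pi'\in G_P$ agrees with $\pi$ on $s(x)$.
\end{claim}

For $\str X\in\{\str A,\str B\}$ and $I\subseteq\{0,\dots,N-1\}$, let $E_{\str X}(I)$ be the set of embeddings $e\colon\str C\to\str X$ such that
\begin{enumerate}
\item[(i)] $e(\pi x)=\pi e(x)$ whenever $\pi\in G_P$ and $x,\pi x\in C$;
\item[(ii)] $s(e(x))\subseteq s(x)\cup\bigcup_{i\in I}S_i$ for all $x\in C$.
\end{enumerate}
These sets are finite by Lemma~\ref{lem:supp}(c). The heart of the proof is the following equality.

\begin{claim}\label{cl:count}
$|E_{\str A}(\emptyset)|=|E_{\str B}(\emptyset)|$.
\end{claim}

The inclusion of $\str C$ in $\str A$ belongs to $E_{\str A}(\emptyset)$. Hence $E_{\str B}(\emptyset)$ is nonempty, and the theorem follows from:

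\begin{claim}\label{cl:extend}
Every $e\in E_{\str B}(\emptyset)$ extends to an equivariant embedding $\str A\to\str B$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:disjoint}]
It is enough to show that $S\cap M_1=\emptyset$. Then, as $H^i$ is injective, $S_i$ is disjoint from $M_{i+1}$, which includes $S_j$ for all $j>i$.

Suppose that $a=H(b)\in S$. For any $\rho\in G$, the automorphism $H\rho H^{-1}$ of $M_1$ fixes $T$. It therefore extends to an element of $G_S$, and so fixes $a$. This says that $\rho b=b$. Thus $G$ fixes $b$, and $a=b$ by \eqref{eq:H}. But then $G_{S\setminus\{a\}}=G_S$ fixes $f$, contrary to \eqref{eq:least}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:trade}]
Both $s(x)$ and $\pi s(x)=s(\pi x)$ lie in $M_N$. So $H^{-N}\pi H^N$ is a partial automorphism on the finite set $T\cup H^{-N}(s(x))$, and extends from there to some $\rho\in G$. Then $H^N\rho H^{-N}$ is an automorphism of $M_N$ that fixes $T$ and agrees with $\pi$ on $s(x)$.

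Transported along the isomorphism $H^i\colon\atoms\to M_i$, the defining property of $H$ says that every automorphism of $M_{i+1}$ fixing $T$ extends to an automorphism of $M_i$ fixing $T\cup S_i$, both pointwise. Extending successively for $i=N-1,\dots,0$ gives $\pi'$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Let $i\in I$. By Lemma~\ref{lem:supp}(b), the isomorphisms $f_i$ and $f_i^{-1}$ commute with $G_P$ and add only atoms of $S_i$ to supports. So composing with either of them preserves (i) and (ii), and $e\mapsto f_i\circ e$ is a bijection $E_{\str A}(I)\to E_{\str B}(I)$. Hence
\begin{equation}\label{eq:nonempty}
|E_{\str A}(I)|=|E_{\str B}(I)|\qquad\text{for all }I\neq\emptyset.
\end{equation}

Now take $\str X\in\{\str A,\str B\}$ and any map $e\colon C\to X$. The sets $s(e(x))$, for $x\in C$, contain at most $d|C|<N$ atoms in total. By Claim~\ref{cl:disjoint}, some $S_j$ meets none of them. For each $I$ with $j\notin I$ we then have $e\in E_{\str X}(I)$ if and only if $e\in E_{\str X}(I\cup\{j\})$. So the contributions of each $e$ to the following sum cancel in pairs:
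\begin{equation}\label{eq:sum}
\sum_{I\subseteq\{0,\dots,N-1\}}(-1)^{|I|}\,|E_{\str X}(I)|=0.
\end{equation}
By \eqref{eq:nonempty}, the sums \eqref{eq:sum} for $\str A$ and for $\str B$ have the same terms for all $I\neq\emptyset$. Their terms for $I=\emptyset$ are therefore equal too.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:extend}]
We first show that $e$ satisfies (i) for all $\pi\in G$. Given $x,\pi x\in C$, take $\pi'$ from Claim~\ref{cl:trade}. It agrees with $\pi$ on $s(x)$, which includes $s(e(x))$ by (ii) with $I=\emptyset$. By Lemma~\ref{lem:supp}(a) and (i),
\[
e(\pi x)=e(\pi'x)=\pi'e(x)=\pi e(x).
\]

Put $h(\pi x)=\pi e(x)$ for $\pi\in G$ and $x\in C$. This is well defined: if $\pi x=\rho x'$ with $\rho\in G$ and $x'\in C$, then $x'=\rho^{-1}\pi x$, so $e(x')=\rho^{-1}\pi e(x)$. The map $h$ extends $e$, is equivariant, and is defined on all of $A$ by \eqref{eq:C}.

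Finally, let $\sigma\in\Sigma_r$ and $\bar x\in A^r$. By \eqref{eq:C}, choose $\pi\in G$ with $\pi\bar x\in C^r$. Since $e$ is an embedding and $e(\pi\bar x)=\pi h(\bar x)$, two applications of \eqref{eq:inv} give
\[
\bar x\in\sigma^{\str A}
\iff\pi\bar x\in(\pi\sigma)^{\str A}
\iff e(\pi\bar x)\in(\pi\sigma)^{\str B}
\iff h(\bar x)\in\sigma^{\str B}.
\]
The same computation with the equality relation in place of $\sigma$ shows that $h$ is injective.
\end{proof}

\begin{thebibliography}{KKL+19}

\bibitem[Boj19]{Boj}
M.~Boja\'nczyk. \emph{Slightly Infinite Sets}. Book draft, 2019.

\bibitem[CEF15]{CEF}
T.~Church, J.~S. Ellenberg and B.~Farb. FI-modules and stability for representations of symmetric groups. \emph{Duke Math. J.} 164:1833--1910, 2015.

\bibitem[FM22]{FM}
S.~Fujino and M.~Matsumoto. Lov\'asz's hom-counting theorem by inclusion-exclusion principle. arXiv:2206.01994, 2022.

\bibitem[HK26]{HK}
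A.~Healy and B.~Klin. Karp's NP-complete problems over first-order definable structures. arXiv:2609.38436, 2026.

\bibitem[Hod93]{Hod}
W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem[KKL+19]{KKLOT}
K.~Keshvardoost, B.~Klin, S.~Lasota, J.~Ochremiak and Sz.~Toru\'nczyk. Definable isomorphism problem. \emph{Log. Methods Comput. Sci.} 15(4):14:1--14:19, 2019. arXiv:1802.08500.

\bibitem[KKOT15]{KKOT}
B.~Klin, E.~Kopczy\'nski, J.~Ochremiak and Sz.~Toru\'nczyk. Locally finite constraint satisfaction problems. In \emph{Proc. LICS}, 2015.

\bibitem[KLOT16]{KLOT}
B.~Klin, S.~Lasota, J.~Ochremiak and Sz.~Toru\'nczyk. Homomorphism problems for first-order definable structures. In \emph{Proc. FSTTCS}, 2016.

\bibitem[Lov67]{Lov67}
L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18:321--328, 1967.

\bibitem[Lov71]{Lov71}
L.~Lov\'asz. On the cancellation law among finite relational structures. \emph{Period. Math. Hungar.} 1:145--156, 1971.

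\bibitem[Pit13]{Pit}
A.~M. Pitts. \emph{Nominal Sets: Names and Symmetry in Computer Science}. Cambridge University Press, 2013.

\bibitem[RSW18]{RSW}
E.~Ramos, D.~Speyer and G.~White. FI-sets with relations. arXiv:1804.04238, 2018.

\end{thebibliography}

\end{document}
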